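\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\left\Vert#1\right\Vert}
\newcommand{\rt}[1]{\langle#1\rangle}

\begin{document}

\title[Curves of every large genus]{Curves of every large genus\\ and the Drinfeld--Vl\u{a}du\c{t} bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\geq 25$ be a square. We prove that for every sufficiently large $g$ there is a curve of genus $g$ over $\F_q$ with more than $\frac23(\sqrt q-2)(g-1)$ rational points. The best published lower bounds valid in every genus are smaller than one half of the Drinfeld--Vl\u{a}du\c{t} bound. Our curves are covers of Drinfeld modular curves in which all supersingular points split.
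\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By a curve we mean a smooth, projective, geometrically connected curve. Let $q$ be a power of a prime $p$, and let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F_q$. Put
$$
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g},\qquad A^-(q)=\liminf_{g\to\infty}\frac{N_q(g)}{g}.
$$
Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that $A(q)\leq\sqrt q-1$. Equality holds for square $q$, by the work of Ihara \cite{Ihara} and of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} on supersingular points of modular curves.

Much less is known about $A^-(q)$. To bound it from below one needs a good curve in \textit{every} large genus, and the standard families miss most genera, cf.\ \cite{CWZ}. Serre asked in 1983 whether $A^-(q)>0$. Kresch, Wetherell and Zieve \cite{KWZ} showed that $N_q(g)\to\infty$, and Serre's question was then answered by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{six}. For square $q$ they proved
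\begin{equation}\label{eq-old}
A^-(q)\geq\frac{\sqrt q-1}{2+\log_q 2}\quad (q\text{ even}),\qquad
A^-(q)\geq\frac{\sqrt q-1}{2+\log_q 4}\quad (q\text{ odd}),
\end{equation}
with a refinement for odd $q<417$. To our knowledge these are still the best published bounds.

\subsection{Main result}
\begin{thm}\label{thm-main}
Let $q\geq 25$ be a square. For every sufficiently large integer $g$,
$$
N_q(g)>\frac23(\sqrt q-2)(g-1).
$$
In particular, $A^-(q)\geq\frac23(\sqrt q-2)$.
\end{thm}

This improves (\ref{eq-old}) for all squares $q\geq25$, by a factor which tends to $4/3$ as $q\to\infty$. It also shows that $A^-(q)>A(q)/2$ for all squares $q\geq49$. We do not decide whether $A^-(q)=A(q)$.

\subsection{Earlier methods}
The curves in \cite{six} are double covers of modular curves. The branch divisor is chosen to give the required genus, and one of the two quadratic twists has at least as many points as the base. Since the genus is at least about twice that of the base, this argument cannot give more than $A(q)/2$. To go further we keep the marked rational points split in every cover. The branch locus then cannot be chosen freely, and we adjust the genus through wild conductors instead.

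Several ingredients are known. Towers of Artin--Schreier extensions with a split fibre were introduced by Garcia and Stichtenoth \cite{GS}, and Elkies \cite{Elkies} identified their towers with Drinfeld modular curves. Such modular curves were viewed as \'etale covers of the affine line by Joshi \cite{Joshi}. Our last cover is given by a trinomial of Abhyankar \cite{Abh}. Reading ramification breaks from radii of discs is the point of view of Abbes and Saito \cite{AS}; we prove the case that we need.

\subsection{Outline of the proof}
All our curves are \'etale over the affine $x$-line, with a rational fibre over $x=0$. Write $q=r^2$. The main operation replaces a function $\sigma$ by a root $\sigma'$ of
$$
\sigma'^q-\sigma'=x(\sigma b)^r .
$$
In Sections \ref{sec-cond} and \ref{sec-AS} we show that the operation can be repeated indefinitely while $2g-2$ stays below $3/(r-2)$ times the degree. Moreover, the genus depends linearly on the pole orders of the multipliers $b$. We use these pole orders as the digits of a numeration system.

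The degrees obtained in this way are powers of $p$, which are too sparse. So in Section \ref{sec-mod} we take a fibre product with Drinfeld modular curves, on which the points over $x=0$ are the supersingular points. The genera are then confined to residue classes. In Section \ref{sec-tower} we add covers which treat different cusps differently, and in Section \ref{sec-genus} we show that they remove all the congruence conditions.

\section{Notation}

\subsection{} Throughout, $q=r^2$ with $r\geq5$, and $v_p$ is the $p$-adic valuation. Put
$$
\gamma=\frac1{r-2},\qquad s=\frac1{r(r-2)},\qquad s_1=\frac1{r(r-1)}.
$$
Then $s=1/q+2s/r$, $\gamma=1/r+2s$ and $1-r\gamma=-2\gamma$.

\subsection{} A \textit{cover} is a curve $Y$ over $\F_q$ with a finite map $x:Y\to\PP^1$ which is \'etale over $\A^1$ and whose fibre over $0$ consists of rational points. Thus $\#Y(\F_q)\geq\deg Y$. A \textit{function} on $Y$ is an element of $\F_q(Y)$ which is regular over $\A^1$. A \textit{cusp} is a geometric point over $\infty$.

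\subsection{} Let $K=\overline{\F}_q((1/x))$. The \textit{size} $\sz f$ of $f\in\overline K$ is the negative of its valuation, normalized by $\sz x=1$. For a finite separable extension $L/K$ put $e(L)=[L:K]$ and $m(L)=1+\mathrm{ord}_L(dx)$. A tame extension multiplies both numbers by its degree. For a cusp $c$ of $Y$ we write $L_c$ for the completed local field and $e_c$, $m_c$ for its invariants. Then
\begin{equation}\label{eq-RH}
2g(Y)-2=\sum_c(m_c-1).
\end{equation}

\subsection{}\label{ss-taylor} Every $f\in K^{\mathrm{sep}}$ has a Taylor series $f(x+\eps)\in K^{\mathrm{sep}}[[\eps]]$. Put $\Delta f=f(x+\eps)-f$. For rational $w\geq0$ let $\cA_w$ be the Tate algebra of series $\sum a_i\eps^i$ over the completion of $\overline K$ with $\sz{a_i}-iw\to-\infty$. It carries the Gauss size
$$
\sz{\textstyle\sum a_i\eps^i}_w=\max_i(\sz{a_i}-iw).
$$
We say that $L$ \textit{converges at} $w$ if the Taylor series of all its elements lie in $\cA_w$. ``Beyond $w$'' means ``at every rational $w'>w$''.

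The field $K$ converges at every $w$. If $L$ converges at $w$, then every $f\in L^\times$ maps to a unit of $\cA_w$. Hence
\begin{equation}\label{eq-schwarz}
\sz{\Delta f}_{w'}<\sz f-(w'-w)\qquad(w'\geq w).
\end{equation}
By the binomial series, the tame extensions of $L$ also converge at $w$.

\section{Conductor calculation}\label{sec-cond}

\begin{lem}\label{lem-cond}
Suppose $L$ converges at $w$. Let $f$ lie in a tame extension $\tilde L$ of $L$, and assume that
$$
\Delta f=a\eps^j+R,\qquad \sz{a\eps^j}_w=0>\sz R_w .
$$
Let $Q$ be a power of $p$, and let $L'$ be an $L$-algebra with $L'\otimes_L\tilde L\cong\tilde L[t]/(t^Q-t-f)$. Then $L'$ is a field, it converges beyond $w$, and
$$
e(L')w-m(L')=e(L)w-m(L)>0 .
$$
If $\tilde L=L$, this number is an integer prime to $p$.
\end{lem}

In this situation we say that $L'/L$ has \textit{break} $w$.

\begin{proof}
By the remarks on tame extensions we may assume $\tilde L=L$. Write $e=e(L)$ and $m=m(L)$, and expand $x=\sum c_i\pi^i$ in a uniformizer $\pi$. The Taylor map $L\to\cA_w$ preserves sizes, so
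$$
\eps=\sum c_i\left((\pi+\Delta\pi)^i-\pi^i\right).
$$
The right side is divisible by $\Delta\pi$ in $\cA_w$, so $\Delta\pi/\eps$ is a unit. Therefore, at every $w'\geq w$, the series $\Delta\pi/\pi$ is strictly dominated by its linear term, which has size $m/e-w'<0$. It follows that if $f_0\in L$ has a pole of order $u$ prime to $p$, then $\Delta f_0$ is strictly dominated by its linear term, of size $(u+m)/e-w'$. If $f_0$ has no pole, then $\sz{\Delta f_0}_w<0$.

Call $F\in\eps\cA_{w'}$ \textit{soluble at} $w'$ if $F=H^p-H$ for some $H\in\eps\cA_{w'}$. A series of negative size is soluble. In a soluble series of positive size, the terms of maximal size have degree divisible by $p$. A soluble series of size $0$ has at least two terms of size $0$, because its reduction is $\bar H^p-\bar H$ with $\bar H\neq0$ and $\bar H(0)=0$.

Let $\zeta\in\F_Q^\times$. Write $\zeta f=h^p-h+f_0$, where $f_0$ has either no pole or a pole of order $u$ prime to $p$. By the hypothesis, $\zeta\Delta f$ is soluble beyond $w$ but not at $w$. The same then holds for $\Delta f_0$. Hence $f_0$ has a pole, of order $u=ew-m$.

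So $L'$ is a field, Galois over $L$ with group $\F_Q$, and all nontrivial characters have conductor exponent $u+1$. The different has exponent $(Q-1)(u+1)$, which gives $m(L')=Qm+(Q-1)u$. Thus $e(L')w-m(L')=u$. Finally, $\Delta t=-\sum_{i\geq0}(\Delta f)^{Q^i}$ converges beyond $w$.
\end{proof}

\section{Artin--Schreier steps}\label{sec-AS}

\subsection{Standard functions}
We write $\rt f$ for a root $t$ of
\begin{equation}\label{eq-gate}
t^q-t=xf^r .
\end{equation}
Put $D(f)=s-\sz f$. If $f_1$ and $f_2$ have nonnegative size, then
\begin{equation}\label{eq-size}
\sz{\rt{f_1f_2}}=\frac1q+\frac{\sz{f_1}+\sz{f_2}}r,\qquad D(\rt{f_1f_2})=\frac{D(f_1)+D(f_2)}r .
\end{equation}
In particular, $f\mapsto\rt f$ divides $\sz f-s_1$ by $r$.

The \textit{standard functions} are those obtained from $1$ by repeating the operation $(f_1,f_2)\mapsto\rt{f_1f_2}$. Their sizes lie in $[0,s)\cap\Z[1/p]$. An example is the sequence $z_0=1$, $z_{i+1}=\rt{z_i^2}$, for which $D(z_i)=s(2/r)^i$.

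Let $\ell\geq r$ be an integer, to be chosen in Section \ref{sec-genus} in terms of $r$ alone. We fix the following data.

(a) A member $z=z_i$ of the above sequence, with $i\geq2$ and $D(z)\leq s/r^3$.

(b) Standard functions $b_n$, $|n|\leq\ell$, with $\sz{b_n}=\sz{b_0}+n\xi$ for some power $\xi$ of $1/r$, and
\begin{equation}\label{eq-b}
(s-s_1)r^{-r-4}<\sz{b_n}-s_1<(\sz z-s_1)r^{-r-2}.
\end{equation}
To construct them, put $f_{0,0}=1$, $f_{0,1}=z_1$, and
$$
f_{j+1,i}=\rt{f_{j,\lfloor i/2\rfloor}f_{j,\lceil i/2\rceil}},\qquad 0\leq i\leq2^{j+1}.
$$
Then $\sz{f_{j,i}}=\sz{z_j}+ir^{-j-2}$. Take $2^j\geq2\ell$, and apply $\rt{\cdot}$ to each of $f_{j,0},\dots,f_{j,2\ell}$ exactly $r+3$ times. Inequality (\ref{eq-b}) follows from
$$
\frac{s-s_1}{\sz{z_2}-s_1}=\frac{r^2}{(r-2)^2}<r .
$$
Since $s-s_1=s/(r-1)$, we also have $D(b_n)>s/r$.

(c) Put $\varrho=\sz{\rt{\rt z}}$ and $\Phi(y)=1/q+(\varrho+y)/r$. Note that $\Phi(y)<s-s/q$ for $y\leq s$. The numbers $\Phi^i(0)$ are sizes of standard functions, and they increase to $y_*=(\varrho+1/r)/(r-1)$. After multiplication by $r-1$, all of them and $y_*$ lie in $\Z[1/p]$. Hence $(r-1)^{-2}$ is at a positive distance $\kappa$ from the set $\{\Phi^i(0)\}_{i\geq0}\cup\{y_*\}$. Fix a standard function $h_0$ of size $\Phi^i(0)>y_*-\kappa/4$.

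(d) A number $\delta=D(z_j)$ with $j$ large. We require $r\delta\leq D(f)$ for each of the finitely many functions $f$ occurring in the constructions (a)--(c), and
\begin{equation}\label{eq-flat}
w_\flat:=3\gamma-q\delta>\gamma+\frac2{r-1}+\frac1{(r-1)^2}.
\end{equation}

\subsection{Taylor series}
\begin{defn}
An element $f$ is \textit{calm beyond} $w$ if $\Delta f\in\cA_{w'}$ and $\sz{\Delta f}_{w'}<-\gamma$ for all $w'>w$. It has \textit{type} $(w,k)$ if for all $w'>\max(w,w_\flat)$ we have $\Delta f\in\cA_{w'}$ and
\begin{equation}\label{eq-type}
\Delta f=a\eps^{r^k}+R,\qquad\sz a=r^kw,\qquad\sz R_{w'}<\max\left(r^k(w-w'),-\gamma\right).
\end{equation}
\end{defn}

\begin{lem}\label{lem-step}
Let $\sigma$ have type $(w,k)$, with $0\leq\sz\sigma\leq s$. Let $b$ be calm beyond $\max(w,w_\flat)$, with $0\leq\sz b\leq s-r\delta$. Put
\begin{equation}\label{eq-w}
w_1=w+r^{-k}\left(1/r+\sz b\right).
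\end{equation}
Then $f=x(\sigma b)^r$ satisfies (\ref{eq-type}) with $(w_1,k+1)$ in place of $(w,k)$, for all $w'>\max(w,w_\flat)$. The element $\rt{\sigma b}$ has type $(w_1,k+1)$, and
\begin{equation}\label{eq-roof}
w_1+\gamma r^{-k-1}=w+r^{-k}(\gamma-D(b)).
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq-three}
\Delta f=\eps\cdot(\sigma b)(x+\eps)^r+x\left(\sigma(x+\eps)\Delta b\right)^r+x(b\Delta\sigma)^r .
\end{equation}
The first term has size at most $2\gamma-q\delta-w'<-\gamma$. The second has size less than $1+r(s-\gamma)=-\gamma$. The third equals $x(ba)^r\eps^{r^{k+1}}+x(bR)^r$. Here the monomial has size $r^{k+1}(w_1-w')$, and $x(bR)^r$ has size less than the maximum of this number and $-\gamma$. This proves the first claim. The second follows from $\Delta\rt{\sigma b}=-\sum_i(\Delta f)^{q^i}$, and (\ref{eq-roof}) follows from $\gamma=1/r+2s$.
\end{proof}

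Consequently, if $w_1>w_\flat$, then Lemma \ref{lem-cond} applies to $f$ at $w_1$, over any field which converges at $w_1$.

\begin{prop}\label{prop-base}
There is a cover $Y_0$ of $p$-power degree, with a single cusp, which has the following properties. The elements $z$, $b_n$, $h_0$ are functions on $Y_0$, calm beyond $w_\flat$. There is a standard function $\sigma$ on $Y_0$ of type $(w_0,k_0)$, where
$$
w_\flat<w_0,\qquad w_0+\gamma r^{-k_0}\leq3\gamma,
$$
and the local field $L_0$ at the cusp converges beyond $w_0$.
\end{prop}

\begin{proof}
Let $f_1,f_2$ be standard and calm beyond $w_\flat$, and suppose $t=\rt{f_1f_2}$ has $D(t)\geq\delta$. Then $r\sz{f_1f_2}=2\gamma-qD(t)$, so all three terms of (\ref{eq-three}), formed with $f_1,f_2$, have size less than $-\gamma$ beyond $w_\flat$. Thus $t$ is calm beyond $w_\flat$. By induction this applies to $z$, $b_n$, $h_0$ and $z_1,\dots,z_j$, with $j$ as in (d).

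For $f_1=f_2=z_j$ the same computation leaves the single term $\eps z_j^{2r}$. So $z_{j+1}$ has type $(2\gamma-2r\delta,0)$. Starting from it, apply Lemma \ref{lem-step} repeatedly with $b=z_{j-2}$, for which $D(b)=q\delta/4\geq r\delta$. By (\ref{eq-roof}), the types $(w,k)$ satisfy $w+\gamma r^{-k}\leq3\gamma$, and $w$ increases to
$$
3\gamma-q\delta\left(\frac2r+\frac r{4(r-1)}\right)>w_\flat .
$$
We stop as soon as $w>w_\flat$. This gives $\sigma$.

Adjoin to $\F_q(x)$ all the standard functions used so far. Each equation (\ref{eq-gate}) gives a Galois $p$-extension, possibly trivial, which is \'etale over $\A^1$ and split over $x=0$. So we obtain a cover $Y_0$, and its geometric monodromy group is a $p$-group. Since $\PP^1$ is simply connected, an inertia group at $\infty$ lies in no subgroup of index $p$. It is therefore the whole group, and there is one cusp. The field $L_0$ converges beyond $w_0$ because its generators do.
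\end{proof}

\section{Drinfeld modular curves}\label{sec-mod}

\subsection{Supersingular points and cusps}
Let $\tau$ be the $r$-th power map. Consider the Drinfeld $\F_r[T]$-module
$$
\phi_T=x\tau+\tau^2
$$
over $\F_r[x]$. It has characteristic $T$ and is supersingular at $x=0$. For a monic prime $P\in\F_r[T]$ put $|P|=r^{\deg P}$. Call $P$ \textit{good} if
$$
\deg P>2r,\qquad 1/|P|<\kappa/4,\qquad P(0)=(-1)^{\deg P}.
$$
By the prime number theorem for progressions \cite[Thm.~4.8]{Rosen}, the number of good primes of degree $d$ is asymptotic to $r^d/((r-1)d)$.

Let $Z_P\to\A^1$ be the finite \'etale scheme, of degree $|P|+1$, of $\F_r[T]/P$-lines in $\phi[P]$. For a line with $\F_r$-basis $(v_i)$, let $\eta_P=\det(v_i^{r^j})_{0\leq i,j<\deg P}$ be the Moore determinant. It is nonzero and well defined up to $\F_r^\times$, so $\eta_P^{r-1}$ is a unit on $Z_P$.

For a finite set $\cP$ of good primes, let $Y_\cP$ be the smooth compactification of the fibre product over $\A^1$ of $Y_0$ and the $Z_P$, $P\in\cP$. Put $\psi(\cP)=\prod_{P\in\cP}(|P|+1)$.

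\begin{prop}\label{prop-mod}
$Y_\cP$ is a cover of degree $\psi(\cP)\deg Y_0$, and each $\eta_P$ takes values in $\F_q^\times$ over $x=0$. The cusps correspond to the ways of labelling every $P\in\cP$ as \emph{wide} or \emph{narrow}. At each cusp $c$:
\begin{enumerate}
\item[(i)] $L_c$ depends only on the wide primes, has degree $\prod_{P\ \mathrm{wide}}|P|$ over $L_0$, and converges beyond $w_0$.
\item[(ii)] Every $\eta_P$ is calm beyond $w_\flat$.
\item[(iii)] If $P$ is wide, then $\sz{\eta_P}=(1-|P|^{-1})/(r-1)^2$.
\item[(iv)] If $P$ is narrow, then $\sz{\eta_P}\leq-1$ and $\eta_P\in x^{-\deg P/(r-1)}K$.
\end{enumerate}
\end{prop}

\begin{proof}
At $x=0$ the $q$-th power map is $\phi_T$. It preserves every line, and multiplies $\eta_P$ by the norm of $T$ modulo $P$, which is $(-1)^{\deg P}P(0)=1$. This proves the claims about the fibre over $0$.

Scaling by $x^{-1/(r-1)}$ turns $\phi$ into the module $\phi'_T=\tau+x^{-r-1}\tau^2$ over $K$, whose reduction has rank one. We apply Tate uniformization \cite[\S7]{Drinfeld}. After rescaling by a unit, it gives an entire $\F_r$-linear series $E$ over $K$ with $E\circ\tau=\phi'_T\circ E$. The kernel of $E$ is a Galois stable lattice $\F_r[\tau]\lambda\subset K^{\mathrm{sep}}$, and $\sz{E(y)}=\sz y$ when $\sz y<\sz\lambda$. Galois stability gives $\lambda^{r-1}\in K$. Since $E(\lambda^{1/r})$ is a nonzero root of $\phi'_T$, we get $\sz\lambda=(r+1)/(r-1)$.

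One line in $\phi'[P]$ is $E(\ker P(\tau))$; we call it narrow. The other lines, called wide, are generated by the elements $E(\mu_P)$ with $P(\tau)\mu_P=\lambda$. Let $\fm=\prod_{P\in\cP}P$ and choose $\mu$ with $\fm(\tau)\mu=\lambda$. The pole order of $\lambda$ in $K(\lambda)$ is prime to $p$. Hence $K(\mu)/K$ is Galois with group $\ker\fm(\tau)\rtimes G$, where $G\subset\F_r^\times$ acts by scalars. We have $G\neq1$ because $\sz\lambda\notin\Z$. So the group has no nontrivial $p$-quotient, and $K(\mu)$ is linearly disjoint from the Galois closure of $L_0$. The translations permute the wide lines transitively, and independently for different $P$. This gives the description of the cusps and their degrees.

For $w>2/(r-1)$ we have $\sz{\Delta\lambda}_w\leq\sz\lambda-1-w<0$. As $\fm(0)\neq0$, the equation $\fm(\tau)\Delta\mu=\Delta\lambda$ can be solved in $\cA_w$ by iteration. So $K(\mu)$ converges beyond $2/(r-1)$, and (i) follows.

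The narrow line has a basis consisting of units of $K$ whose residues are independent over $\F_r$. Hence $\eta_P$ is $x^{-(|P|-1)/(r-1)^2}$ times a unit of $K$, which gives (iv). A wide line of $\phi[P]$ has a basis with the distinct sizes $r^j\sz\lambda/|P|-1/(r-1)$, $0\leq j<\deg P$. The diagonal term then dominates the Moore determinant, which gives (iii). Part (ii) follows from (\ref{eq-schwarz}), applied to a tame extension of $K(\mu)$, and (\ref{eq-flat}).

We prove geometric connectedness by adding one prime $P$ at a time. Over each old cusp there are two new ones, of relative degrees $1$ and $|P|$. If the new curve were disconnected, it would have a component on which $P$ is narrow at every cusp. On that component the nonzero function $\eta_P^{r-1}$ would have zeros and no poles, which is impossible.
\end{proof}

\subsection{Forms}\label{ss-forms}
Let $Y$ be a cover lying over $Y_\cP$. A \textit{form} on $Y$ is a product $f=f_0\eta$, where $f_0$ is a function and $\eta$ is a monomial in the $\eta_P$. At each cusp it lies in a tame extension of $L_c$. The substitution $t=t_0\eta$ turns (\ref{eq-gate}) into
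$$
\eta^{q-1}t_0^q-t_0=xf_0^r\eta^{r-1}.
$$
This equation is defined on $Y$, is \'etale over $\A^1$, and has $q$ rational roots at every point over $x=0$. By \textit{adjoining} $\rt f$ we mean adjoining $t_0$. If the extension is totally ramified at some cusp, we obtain a cover on which $\rt f$ is a form.

Call a form \textit{tiny} at a cusp if its size there is at most $-1$. Suppose $f=\rho\theta$, where $\theta$ is tiny at $c$ and $\sz\rho\leq s$. Then $xf^r$ is tiny at $c$, and the roots of (\ref{eq-gate}) are $a-\sum_i(xf^r)^{q^i}$ with $a\in\F_q$. Put $o=[L_c(\eta):L_c]$. Over $c$ we find
\begin{itemize}
\item one cusp with field $L_c$, at which $\rt f$ is tiny;
\item $(q-1)/o$ cusps with field $L_c(\eta)$, at which $\sz{\rt f}=0$.
\end{itemize}
By (\ref{eq-schwarz}), if $L_c$ converges beyond $w$, then $\rt f$ is calm beyond $w$ at all these cusps.

\section{The towers}\label{sec-tower}

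\subsection{Steps and rounds}
A \textit{state} consists of a cover over $Y_\cP$, a function $\sigma$ on it, an integer $k$, and a number $w_c$ for each cusp. We require that $L_c$ converges beyond $w_c$, that $\sigma$ has type $(w_c,k)$ and size in $[0,s]$ at $c$, and that
\begin{equation}\label{eq-state}
w_\flat<w_c,\qquad w_c+\gamma r^{-k}\leq3\gamma .
\end{equation}
Propositions \ref{prop-base} and \ref{prop-mod} give an initial state on $Y_\cP$.

A form is \textit{admissible} if at each cusp $c$ it is calm beyond $w_c$, and either is tiny or has size in $[0,\sz z]$. The functions $1,z,b_n,h_0$ are admissible. So are the $\eta_P$, since $s-(r-1)^{-2}>s/q$.

Let $b$ be an admissible function which is nowhere tiny. The \textit{step with multiplier} $b$ adjoins $\rt{\sigma b}$ and takes it as the new $\sigma$. By Lemmas \ref{lem-step} and \ref{lem-cond}, the extension is totally ramified at every cusp, with break given by (\ref{eq-w}). So we obtain a new state.

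A \textit{round} begins with a step whose multiplier is some $b_n$, and ends with a step whose multiplier is $z$. Between these two steps we leave $\sigma$ unchanged and do one of three things: nothing; adjoin a root of $y^r-y=x\sigma^r$; or adjoin a branch. The \textit{branch with multipliers} $\theta_1,\dots,\theta_j$ consists of
$$
\rho_1=\rt{\sigma+z},\qquad\rho_2=\rt{\rho_1},\qquad\rho_{i+2}=\rt{\rho_{i+1}\theta_i}\quad(1\leq i\leq j).
$$
Here the $\theta_i$ are admissible forms, and if one of them is tiny at a cusp, then so are all the later ones. The \textit{output} of the branch is $\rho_{j+2}$.

\begin{lem}\label{lem-round}
A round transforms a state into a state. At each cusp, an extension in the round is as in \S\ref{ss-forms} if its multiplier is tiny. Otherwise it is totally ramified, with a break larger than all earlier breaks. At the end of the round the $\rho_i$ with $i\geq2$ are calm beyond $w_c$. We have $\sz{\rho_2}=\varrho$, and the sizes of the $\rho_i$ do not depend on $\sigma$.
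\end{lem}

\begin{proof}
Fix a cusp, and let $(w,k)$ be the type of $\sigma$ after the first step. Then $D(\sigma)\geq D(b_n)/r>D(z)$. So $\sigma+z$ has size $\sz z$ and type $(w,k)$, which proves the last sentence.

As long as the multipliers are not tiny, Lemmas \ref{lem-step} and \ref{lem-cond} show that $\rho_i$ has a type $(w_i,k+i)$ and gives an extension with break $w_i$, where $w<w_1<w_2<\cdots$. The first two multipliers are $1$, and $D(1)=s$. So (\ref{eq-roof}) gives, for $i\geq2$,
$$
w_i+\gamma r^{-k-i}\leq w+r^{-k}(\gamma-s-s/r)<w+r^{-k}(\gamma-s-D(z)).
$$
The right side is the number (\ref{eq-w}) for the multiplier $z$. Hence these $\rho_i$ are calm beyond it. The local field converges at this number, so Lemma \ref{lem-cond} applies to the closing step. Tiny multipliers give only tame extensions, and their outputs are calm by \S\ref{ss-forms}. The equation $y^r-y=x\sigma^r$ has break $w+r^{-k-1}$ and is treated in the same way.

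The branches used below have no tiny multiplier at the cusp where all primes are wide, so all curves remain geometrically connected.
\end{proof}

\subsection{The construction}
Let $\cP=\{P_0,P_1,\dots,P_\omega\}$ be a set of good primes. We assume that $\deg P_1\leq\dots\leq\deg P_\omega$ are divisible by $r-1$, and that $\deg P_0\equiv0$ or $1\pmod{r-1}$. Put $o=1$ in the first case and $o=r-1$ in the second. Let $R,J,H,N\geq2$ be integers with $r^{-J}<\kappa/4$. Starting from $Y_\cP$, we perform the following.

\begin{enumerate}
\item[(I)] $R$ rounds with nothing in the middle.
\item[(II)] For $i=1,\dots,\omega$, a round whose branch has the multiplier $h_{i-1}$ followed by $r-1$ copies of $\eta_{P_i}$. Let $h_i$ be its $\rho_3$, and let $\nu_i$ be its output.
\item[(III)] Put $t_0=\eta_{P_0}$. For $i=1,\dots,J$, a round whose branch has the single multiplier $t_{i-1}$. Let $t_i$ be its output.
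\item[(IV)] A round with either nothing or the extension of degree $r$ in the middle. Then a round whose branch has the multiplier $h_0$ followed by $r-1$ copies of $t_J$. Let $\nu_0$ be its output, and put $b_n'=b_n+\nu_0+\dots+\nu_\omega$.
\item[(V)] $H$ pairs of steps, the first of each pair with some multiplier $b'_n$ and the second with some multiplier $b_n$. Then $N$ steps with multipliers $b'_n$.
\item[(VI)] $r+4$ steps with multiplier $1$.
\end{enumerate}

Denote the resulting cover by $Y$. The index $n$ is chosen independently at each occurrence, and we call these indices the \textit{digits}.

The $h_i$ and $t_i$ have $D>s/q$, so the $\nu_i$ have $D>s/r^3$. By Lemma \ref{lem-round} they are all admissible once their round is complete. The $\nu_i$ are functions, because $\eta_P^{r-1}$ is a function. Call a cusp \textit{special} if $t_J,\eta_{P_1},\dots,\eta_{P_\omega}$ are all tiny there. The next lemma justifies (V).

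\begin{lem}\label{lem-special}
At a special cusp $\sz{b'_n}=\sz{b_n}$. At any other cusp $\sz{b'_n}$ is larger than $\sz{b_n}$ and independent of $n$. The sum of $e_c$ over the special cusps is $1/(\psi(\cP)q^J)$ times the degree of the cover; in particular, it is a power of $p$.
\end{lem}

\begin{proof}
Let $h,\theta,\dots,\theta$ be the multipliers which define $\nu_i$. Where $\theta$ is tiny, $\sz{\nu_i}\leq0$. Elsewhere (\ref{eq-size}) gives
\begin{equation}\label{eq-nu}
\sz{\nu_i}=\text{const}+r^{-r}\sz h+(r^{-1}+\dots+r^{1-r})\sz\theta\geq s_1+(\sz z-s_1)r^{-r-2},
\end{equation}
which exceeds $\sz{b_n}$ by (\ref{eq-b}). For the first two claims it suffices to show that, at a given cusp, the numbers (\ref{eq-nu}) are distinct.

For $i\geq1$ they increase strictly with $i$, since $\sz{h_i}=\Phi^i(\sz{h_0})$ increases and $\deg P_i$ does not decrease. Where $t_J$ is not tiny, its size is $\Phi^j(0)$ for some $j$, or $\Phi^J(\sz{\eta_{P_0}})$. This is at distance at least $3\kappa/4$ from $(r-1)^{-2}$, hence at least $\kappa/2$ from the size of $\eta_{P_i}$. All the $\sz{h_i}$ lie in an interval of length $\kappa/4$. So $\sz{\nu_0}$ differs from the other numbers (\ref{eq-nu}).

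The last claim follows from Proposition \ref{prop-mod} and \S\ref{ss-forms}.
\end{proof}

\subsection{The last cover}
If $p=2$, let $X\to Y$ be given by $y^2+y=x\sigma^r$, and put $(\alpha,\beta)=(2,1)$. If $p$ is odd, choose $0\leq n_*<r$, let $X\to Y$ be given by
\begin{equation}\label{eq-last}
y^{r+1}+Fy-1=0,\qquad F=x(\sigma+b'_{n_*})^r,
\end{equation}
and put $(\alpha,\beta)=(r+1,2)$. For a cusp $c$ of $Y$ put
$$
w'_c=w_c+r^{-k-1}\quad(p=2),\qquad w'_c=w_c+r^{-k-1}\left(1+\frac{2\sz F}{r-1}\right)\quad(p\text{ odd}),
$$
and $u'_c=e_cw'_c-m_c$. By (VI) and (\ref{eq-b}) we have $\sz\sigma<\sz{b'_{n_*}}$. Hence $\sz F=1+r\sz{b'_{n_*}}\leq1+\gamma$, and in both cases $w'_c\leq w_c+\gamma r^{-k}$.

\begin{prop}\label{prop-genus}
$X$ is a cover of degree $\alpha\deg Y$, and
\begin{equation}\label{eq-genus}
2g(X)-2=\alpha\sum_ce_cw'_c-\beta\sum_c(u'_c+1)<3\gamma\deg X ,
\end{equation}
where $c$ runs over the cusps of $Y$.
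\end{prop}

\begin{proof}
For $p=2$ the extension has break $w'_c$ at $c$, so the new value of $m$ is $2e_cw'_c-u'_c$. Now apply (\ref{eq-RH}).

Let $p$ be odd. The derivative of (\ref{eq-last}) is $1/y$, and over $x=0$ the roots lie in $\F_q$. At a cusp there is a root $y_0\in L_c$ with $y_0F\in1+F^{-1}\F_p[[F^{-1}]]$. The other roots are $y_0+1/v$, where $v^r+y_0^2v+y_0=0$. Take $\zeta$ with $\zeta^{r-1}=-y_0^2$, and put $v=\zeta t$. Then
$$
t^r-t=f,\qquad f=1/(y_0\zeta).
$$
The element $f$ is $F^{(r+1)/(r-1)}$ times an invertible power series in $1/F$. The exponent is a $p$-adic unit, so $\Delta f/f$ is a nonzero constant multiple of $\Delta F/F$, up to terms of smaller size. Next,
$$
\Delta F=\eps\cdot(\sigma+b'_{n_*})(x+\eps)^r+x(\Delta\sigma+\Delta b'_{n_*})^r .
$$
At $w'_c$ the monomial in (\ref{eq-type}) contributes a monomial of size $-2\sz F/(r-1)\geq-2\gamma$. All other terms are smaller, because $r\sz z-w_\flat\leq-2\gamma$ and $1-r\gamma=-2\gamma$. So Lemma \ref{lem-cond} applies to $f$ at $w'_c$.

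Thus there are two cusps over $c$, of relative degrees $1$ and $r$, with $m$ equal to $e_cw'_c-u'_c$ and $re_cw'_c-u'_c$. If $X$ were geometrically disconnected, then on one component $y$ would have zeros and no poles. So $X$ is a cover, and the equality follows from (\ref{eq-RH}).

In both cases the inequality follows from $u'_c>0$ and $w'_c\leq3\gamma$.
\end{proof}

\section{Prescribing the genus}\label{sec-genus}

By Proposition \ref{prop-genus},
$$
\#X(\F_q)\geq\deg X>\tfrac23(r-2)(g(X)-1).
$$
It remains to show that $g(X)$ takes all large values.

Along the tower we follow the numbers $u_c=e_cw-m_c$, where $w$ is the most recent break at $c$ (initially $w_0$). They obey two rules.
\begin{itemize}
\item A totally ramified extension with break $\tilde w$ adds $e_c(\tilde w-w)$ to $u_c$, where $e_c$ is taken before the extension. This is Lemma \ref{lem-cond}. The same rule produces $u'_c$ at the end.
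\item A tame extension multiplies $u_c$ by its local degree.
\end{itemize}

\subsection{The digits}
\begin{lem}\label{lem-greedy}
Let $a_1,\dots,a_I$ and $C$ be positive integers, and put $d_i=\gcd(a_i,\dots,a_I)$. Suppose $a_i\leq Ca_{i+1}$ and $d_{i+1}\leq Cd_i$ for all $i<I$. Then every multiple $W$ of $d_1$ with $|W|\leq C^2a_1$ equals $\sum n_ia_i$ for some integers $|n_i|\leq C^2+C$.
\end{lem}

\begin{proof}
For $I=1$ this is clear. Otherwise, the integers $n_1$ with $d_2\mid W-n_1a_1$ form a residue class modulo $d_2/d_1$. Choose one within $C$ of $W/a_1$. Then $|W-n_1a_1|\leq C^2a_2$, and we use induction.
\end{proof}

Order the digits as follows: first those attached to multipliers $b_n$, then those attached to multipliers $b'_n$, each group in the order of the construction. Denote them by $n_1,\dots,n_I$.

\begin{prop}\label{prop-digits}
We have $2g(X)-2=G_0+\sum n_ia_i$, where $G_0$ and the positive integers $a_i$ do not depend on the digits, and $a_1\geq\frac12\xi r^{-k_0}\deg X$. If $H$ and $N$ are large in terms of $\cP$, $R$ and $J$, then the $a_i$ satisfy the hypotheses of Lemma \ref{lem-greedy} with a constant $C$ which depends only on $r$. Moreover, $d_1$ divides $(\alpha-\beta)p^A$ for some $A$ independent of $J$, $H$ and $N$.
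\end{prop}

\begin{proof}
Consider a digit. Let $Y'$ and $k$ be the cover and the integer of the state just before its step. The sizes of all other multipliers, and of $F$, are independent of this digit, by Lemmas \ref{lem-round} and \ref{lem-special}. Increasing the digit by $1$ therefore adds $\xi r^{-k}$ to the break of its step and to all later breaks. This happens at all cusps for a multiplier $b_n$, and at the special cusps only for a multiplier $b'_n$.

For a cusp $c$ of $Y'$, let $M_c$ be the sum of the tame parts of the relative degrees of the cusps of $Y$ over $c$. By (\ref{eq-genus}) and the two rules, the coefficient for a multiplier $b_n$ is
\begin{equation}\label{eq-a}
a=\xi r^{-k}(\alpha\deg Y-\beta S),\qquad S=\sum_ce_cM_c\leq\frac{\deg Y}q .
\end{equation}
For a multiplier $b'_n$ it is
\begin{equation}\label{eq-a'}
a=\frac{\xi r^{-k}\deg Y'}{\psi(\cP)q^J}\,(\alpha q^j-\beta),\qquad q^j=\frac{\deg Y}{\deg Y'} .
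\end{equation}
These are integers because the genus is an integer. The first factor of (\ref{eq-a'}) is a power of $p$, and the second is prime to $p$. This proves the first sentence. Within each group, $k$ increases by at most $3$ from one digit to the next, so $a_i\leq2r^3a_{i+1}$. For large $H$ this also holds at the passage from the first group to the second.

We turn to the $d_i$. All the $a_i$ are divisible by $\alpha-\beta$; for odd $p$ this is because $M_c$ and $\deg Y/\deg Y'$ are $\equiv1\pmod{r-1}$. The last two digits have $j=r+6$ and $j=r+5$, and
$$
\gcd(\alpha q^{j+1}-\beta,\ \alpha q^j-\beta)=\alpha-\beta .
$$
For odd $p$ this follows from $(\alpha q^j-\beta)/(r-1)=1+(r+1)^2(1+q+\dots+q^{j-1})$, and for $p=2$ it is immediate. Hence the prime-to-$p$ part of $d_i$ is $\alpha-\beta$ for $i<I$, and $d_I/d_{I-1}$ is bounded in terms of $r$. It now suffices to prove:
\begin{itemize}
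\item[($*$)] For each $i<I$ there is $i'>i$ with $v_p(a_{i'})\leq v_p(a_i)+O(1)$, where the constant depends only on $r$.
\end{itemize}

In the second group we can take $i'=i+1$. A multiplier $b_n$ in (V) has $S=\deg Y'$, and we can take for $i'$ the first digit of the second group.

Consider a digit in (I)--(IV). Let $f$ be the number of rounds of (III) already completed, and let $\cP'$ be the set of $P_i$, $i\geq1$, whose branch is still to come. By \S\ref{ss-forms}, $M_c$ is a product. It has a factor $q^{r-1}$ for each prime of $\cP'$ which is narrow at $c$, and a factor $(J-f)(q-1)+q^{r-1}$ if $t_f$ is tiny at $c$. Therefore
$$
S=B\cdot\frac{\deg Y'}{(|P_0|+1)q^f}\prod_{P\in\cP'}\frac{|P|+q^{r-1}}{|P|+1},
$$
where
$$
B=(|P_0|+1)q^f-1+(J-f)(q-1)+q^{r-1}.
$$
For large $N$ the term $\alpha\deg Y$ does not affect the valuation of (\ref{eq-a}). Since $|P|>q^{r-1}$, we get $v_p(a)=V+v_p(B)$ with
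$$
V=v_p\left(\xi r^{-k}q^{(r-1)\#\cP'-f}\deg Y'\right).
$$
A round has at most $r+4$ extensions, so $V$ changes by $O(1)$ from one round to the next. Its last value is within $O(1)$ of the valuation of the first coefficient (\ref{eq-a'}).

All digits with $f=0$ have the same $B$. For $f\geq1$ we have $B\equiv f-J-1\pmod p$. So $B$ is prime to $p$ for $f=J$, and for at least one of any two consecutive positive values of $f$. This proves ($*$). It also shows that we can take for $A$ the larger of the values of $V$ at $f=1$ and $f=2$.
\end{proof}

We now fix $\ell=\max(r,C^2+C)$. This is not circular, since $C$ depends only on $r$.

\subsection{The constant term}
\begin{prop}\label{prop-cong}
Given $R$ and $P_1,\dots,P_\omega$, one of the two values $o\in\{1,r-1\}$ has the following property. For every corresponding $P_0$ and every $A$, there is a finite set of values of $J$ such that for each integer $g$ some $J$ in the set satisfies
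$$
G_0\equiv2g-2\pmod{p^A},
$$
whatever the choices in (IV), (V) and of $n_*$. For odd $p$ we can then choose $n_*$ so that also $G_0\equiv2g-2\pmod{r-1}$.
\end{prop}

\begin{proof}
Set all digits equal to $0$. In a state with integer $k$, every $e_c$ is divisible by $q^{k-k_0}$, and at most $k/2$ rounds of (III) have taken place. The sizes of the multipliers used so far therefore have valuation at least $-v_p(r)k/2-O(1)$. The breaks have valuation at least $-3v_p(r)k/2-O(1)$. Here the constants do not depend on $J$ or on the later choices. So the increments of the $u_c$, and the numbers $e_cw'_c$, tend to $0$ $p$-adically as $k\to\infty$, uniformly. We may ignore them modulo $p^A$ after some fixed number $J_0$ of rounds of (III).

Let $\Sigma$ be the set of cusps at which $t_{J_0}$ is tiny, taken at the end of its round. Their fields have $p$-power degree over $K$. By Proposition \ref{prop-mod}(iv), adjoining $\eta_{P_0}$ to them gives extensions of degree $o$. So every further round of (III) reproduces each $c\in\Sigma$ and creates $(q-1)/o$ new cusps, at which $u\equiv ou_c$. The new cusps are totally ramified in the rest of $Y$. The contribution of (IV)--(VI) modulo $p^A$ does not depend on any of the choices. Hence for $J\geq J_0$
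\begin{equation}\label{eq-slope}
G_0\equiv\text{const}-J\beta(q-1)\sum_{c\in\Sigma}\left(u_c+\frac1o\right)\pmod{p^A}.
\end{equation}

For $c\in\Sigma$, the number $u_c$ depends only on which of $P_1,\dots,P_\omega$ are narrow at $c$. If $P_i$ is narrow, then $\eta_{P_i}\in K$, and its branch splits the cusp into $q^{r-1}$ cusps. Modulo $q$, the sum in (\ref{eq-slope}) therefore reduces to the term $u+1/o$ of the unique cusp in $\Sigma$ at which $P_1,\dots,P_\omega$ are wide.

The ramified extensions at this cusp do not involve $P_0$. So for large $J_0$ the class of $u$ modulo $r$ is independent of $P_0$ and $J_0$. It is prime to $p$ by Lemma \ref{lem-cond}. The two values of $o$ give $1/o\equiv\pm1\pmod r$. If $p$ is odd, we choose $o$ so that $u+1/o$ is a $p$-adic unit. If $p=2$, we choose it so that $u+1/o\equiv2\pmod4$. As $G_0$ is even, any $p^A$ consecutive large values of $J$ have the required property.

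Let $p$ be odd. Increasing $n_*$ by $1$ adds $2\xi r^{-k}/(r-1)$ to $w'_c$ at the special cusps. By (\ref{eq-genus}) and Lemma \ref{lem-special}, this adds twice a fixed power of $p$ to $G_0$. So $G_0$ runs through all even classes modulo $r-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Put $\vartheta=\xi r^{-k_0}$. Fix $R$ with $\gamma r^{-k_0-2R}<\vartheta/8$. Let $w^*$ be the common value of the $w_c$ after (I) when all digits are $0$. Neither $\vartheta$ nor $w^*$ depends on $\cP$.

At each later step $w_c$ increases, while $w_c+\gamma r^{-k}$ decreases by (\ref{eq-roof}). So when all digits are $0$, we have $w^*\leq w'_c\leq w^*+\vartheta/8$ at every cusp of $Y$. A step in (V) leaves the number of cusps unchanged and replaces $u_c/e_c$ by $(u_c/e_c+O(r^{-k}))/q$. Hence $\sum(u'_c+1)=o(\deg Y)$ as $N\to\infty$. By (\ref{eq-genus}), for large $N$,
\begin{equation}\label{eq-centre}
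\left|\frac{G_0}{\deg X}-w^*\right|<\frac\vartheta4 .
\end{equation}

The sum of $1/|P|$ over good primes of degree divisible by $r-1$ diverges. So the products $\prod_{i=1}^\omega(1+1/|P_i|)$ are dense in $[1,\infty)$. Choose finitely many sets $\{P_1,\dots,P_\omega\}$ whose products form a fine net in $[1,r]$. Complete each of them by a prime $P_0$ of large degree, as prescribed by Proposition \ref{prop-cong}. We can arrange that for every large $g$, one of the resulting finitely many sets $\cP$ and some integer $j$ satisfy
\begin{equation}\label{eq-net}
\left|\frac{2g-2}{\alpha\,\psi(\cP)\,r^j\deg Y_0}-w^*\right|<\frac\vartheta4 .
\end{equation}
Here $j\to\infty$ as $g\to\infty$.

Take $A$ from Proposition \ref{prop-digits}, then $J$ from Proposition \ref{prop-cong}, and then $H$ large enough for Proposition \ref{prop-digits}. These numbers are bounded independently of $g$. Choose $N$, and decide whether to use the extension of degree $r$ in (IV), so that $\deg X$ is the denominator in (\ref{eq-net}). Then $N\to\infty$ with $g$. For odd $p$, choose $n_*$ as in Proposition \ref{prop-cong}.

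Now $W=2g-2-G_0$ is divisible by $(\alpha-\beta)p^A$, hence by $d_1$. By (\ref{eq-centre}) and (\ref{eq-net}),
$$
|W|<\tfrac12\vartheta\deg X\leq a_1 .
$$
Lemma \ref{lem-greedy} gives digits $|n_i|\leq\ell$ with $W=\sum n_ia_i$. For these digits $X$ has genus $g$, and it has more than $\frac23(r-2)(g-1)$ rational points. \qed

\end{document}
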